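\documentclass[reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb R}
\newcommand{\rg}{\mathbf g}
\newcommand{\rx}{\mathrm x}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\coinf}{C_{\rm c}^\infty}
\newcommand{\CCR}{\mathrm{CCR}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
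\title[Asymptotically Minkowskian states for linearized gravity]{Hadamard states for linearized gravity asymptotic to the Minkowski vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{linearized Einstein equations, Hadamard states, asymptotically flat spacetimes, Fock representations}
\subjclass[2020]{81T20, 83C05, 58J40}

\begin{abstract}
We consider linearized gravity on a $4$-dimensional Ricci-flat globally hyperbolic spacetime whose Cauchy surface has asymptotically flat ends and is otherwise arbitrary. We construct gauge invariant Hadamard states which converge to the Minkowski vacuum at spatial infinity, at the rate at which the metric becomes flat. If the complement of the ends is relatively compact, this behavior singles out one Fock representation. Every uniformly Hadamard state converging to the vacuum like $(\log r)^{-\beta}$, $\beta>1$, is normal in it, and this fails for $\beta=1$. The representation does not change when the Cauchy surface is deformed or boosted.
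\end{abstract}
\maketitle

\section{Introduction and summary}

\subsection{Introduction}
The phase space of linearized gravity and its CCR algebra are described in \cite{FH,HS}. Hadamard states on this algebra are much harder to obtain. Positivity and gauge invariance are destroyed by smoothing errors, and the deformation method of \cite{FNW} leads out of the class of Einstein metrics.

Benini, Dappiaggi and Murro \cite{BDM} obtained states on a subalgebra from null infinity. Wick rotation gives covariances which are positive and gauge invariant up to smoothing terms \cite{GMW}, and a true state on de Sitter space \cite{GW2}. G\'erard \cite{G2} proved existence for compact Cauchy surfaces. The work closest to ours is that of G\'erard, Molodyk and Wrochna \cite[Thm.~1.2]{GMoW}. They prove that Hadamard states exist for Ricci-flat metrics on $\rr^4$ which differ from the Minkowski metric by a symbol of order $-1$ near spatial infinity. See \cite{CMSS} for a recent account including other gauge theories.

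On a non-compact Cauchy surface, existence does not yet provide a Hilbert space. For scalar fields the Hadamard condition fixes the representation locally \cite{V}, and globally in a closed universe \cite{W}. But it says nothing about large distances: the vacuum and the thermal states of Minkowski space are all Hadamard. The state of an isolated system should look like the vacuum far away. The problem of constructing Hadamard states of linearized gravity with distinguished asymptotics is raised in \cite[Subsect.~1.4]{GMW}. In \cite{GMoW} the Minkowski model at infinity is used as a tool, but neither the asymptotics of the final state nor its dependence on the choices made is studied.

In this paper we construct Hadamard states which converge to the vacuum at spatial infinity, under weaker hypotheses than those of \cite{GMoW}. We then determine the representations that such states generate.

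\subsubsection{Linearized Einstein equations}
Throughout, $(M,\rg)$ is a connected, globally hyperbolic, Ricci-flat spacetime of dimension $4$, and $\Sigma$ is a smooth spacelike Cauchy surface with future unit normal $\nu$. We use the conventions of \cite[Sect.~2]{GMoW}. Thus $V_k$ is the bundle of complex symmetric $(0,k)$-tensors, $I$ is the trace reversal, $d$ is the symmetric gradient and $\delta$ is its formal adjoint. The wave operators
\[
D_1=\delta\circ I\circ d=-\square,\qquad D_2=-\square+2\,\mathbf{Riem}
\]
are intertwined by $I\circ d$ and by $\delta$. The linearized Einstein operator is $P=D_2-I\circ d\circ\delta$.

\subsubsection{The phase space}
Solutions of $D_ku=0$ are parametrized by their Cauchy data $\varrho u=(u,\mathrm i^{-1}\nabla_\nu u)|_\Sigma=(f_0,f_1)$. For $k=2$ the conserved charge is
\[
q(f,g)=\int_\Sigma\big((f_0|Ig_1)_{V_2}+(f_1|Ig_0)_{V_2}\big)\,d\mathrm{vol},
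\]
and for $k=1$ one omits $I$. Adjoints for the charges are denoted by $\dag$. The map $I\circ d$ acts on Cauchy data by a differential operator $K$, called $K_\Sigma$ in \cite{GMoW}, and $\delta$ acts by $K^\dag$. One has $K^\dag K=0$. We set
\[
Z=\{f\in\coinf:K^\dag f=0\},\qquad B=K\coinf\subset Z.
\]
The phase space $\cV_P$ of linearized gravity is isomorphic to $(Z/B,q)$, see \cite{GW1}.

\subsubsection{Hadamard states}
Let $G_2$ be the causal propagator of $D_2$, and let $\cN^\pm$ be the two components of its characteristic set. For a Hermitian form we write $\lambda(f)=\lambda(f,f)$.

\begin{definition}\label{def:had}
Two continuous Hermitian forms $\lambda^\pm$ on $\coinf(\Sigma;V_2\otimes\mathbb C^2)$ are the covariances of a \emph{Hadamard state} if
\begin{enumerate}
\item $\lambda^\pm=0$ on $Z\times B$;
\item $\lambda^\pm\geq0$ and $\lambda^+-\lambda^-=q$ on $Z$;
\item the kernels $\Lambda^\pm$ of $(\varrho G_2)^*\lambda^\pm(\varrho G_2)$ satisfy $\mathrm{WF}(\Lambda^\pm)'\subset\cN^\pm\times\cN^\pm$.
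\end{enumerate}
\end{definition}

They then define a quasi-free state on $\CCR(\cV_P)$ which is Hadamard in the sense of \cite[Def.~1.1]{GMoW}, see \cite[Subsect.~2.5]{GMoW}.

\subsection{Asymptotically flat spacetimes}
Fix $0<a<2$. An \emph{asymptotically flat end of order $a$} is given by coordinates $x=(x_0,\rx)$ on an open subset of $M$. They range over a cone $\{|x_0|<\vartheta|\rx|,\ |\rx|>R_0\}$ with $0<\vartheta<1$. We require that $\Sigma=\{x_0=0\}$ there, that $x_0$ increases to the future, and that
\begin{equation}\label{e:af}
\partial_x^\gamma(\rg-\boldsymbol\eta)=O(|x|^{-a-|\gamma|})\quad\text{for all }\gamma,
\end{equation}
where $\boldsymbol\eta$ is the Minkowski metric. The end itself is the set $\{x_0=0,\ |\rx|\geq2R_0\}$, assumed closed in $\Sigma$.

We fix $N\geq0$ disjoint such ends and assume nothing about the rest of $\Sigma$. A subset of $\Sigma$ is \emph{bounded} if it lies in the union of these ends and a compact set. We say that $\Sigma$ has \emph{compact core} if $\Sigma$ is bounded. Let $r\geq2$ be a smooth function, equal to $|\rx|$ far out in the ends and bounded elsewhere. Let $\chi$ be a smooth function supported in the ends and equal to $1$ for large $r$.

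We write $\|\cdot\|$ for the norm of the space $\cH$ of Cauchy data which is locally $H^{1/2}\oplus H^{-1/2}$ and is scale invariant in the ends. The norm $\|\cdot\|_{-m,0}$ has $m$ fewer scale invariant derivatives, see Subsect.~\ref{ss:not}. The operators $c^\pm$ are the Hadamard projectors of $D_2$, see Prop.~\ref{p:had}. The harmonic gauge covariances of the Minkowski vacuum are
\[
\lambda^\pm_{\rm vac}(f)=\pm q_0(f,c_0^\pm f),\qquad
c_0^\pm=\frac12\begin{pmatrix}1&\pm|D|^{-1}\\ \pm|D|&1\end{pmatrix},
\]
where $q_0$ is the flat charge. Expressions like $\lambda_{\rm vac}^\pm(\chi f)$ are summed over the ends.

\begin{definition}\label{def:am}
A state with covariances $\lambda^\pm$ is \emph{asymptotically Minkowskian at rate $\epsilon(r)$} if for each $m\geq0$ and each bounded set there is $C$ such that, for all $f\in Z$ supported in this set,
\begin{align}
\lambda^\pm(f)&\leq C\big(\|c^\pm f\|^2+\|f\|_{-m,0}^2\big),\label{e:uh}\\
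|\lambda^\pm(f)-\lambda^\pm_{\rm vac}(\chi f)|&\leq C\|\epsilon^{1/2}f\|^2.\label{e:av}
\end{align}
\end{definition}

The first estimate is a form of the Hadamard condition which is uniform at all scales. The second says that the state differs from the vacuum by $O(\epsilon(R))$ in $\{r\geq R\}$.

\begin{theorem}\label{t:exist}
There is a Hadamard state for linearized gravity on $(M,\rg)$ which is asymptotically Minkowskian at rate $r^{-a}$.
\end{theorem}

The theorem of \cite{GMoW} is the existence part of this statement for $\Sigma=\rr^3$, $N=1$ and $a=1$; slower decay is discussed in \cite[Rem.~3.3]{GMoW}. Here $\Sigma$ may have any topology, be incomplete, or have further ends of any kind. Black hole exteriors are therefore included.

Suppose now that $\Sigma$ has compact core. The natural phase space is then
\[
\cK=\cZ/\overline B,\qquad \cZ=\{f\in\cH:K^\dag f=0\},
\]
where $\overline B$ is the closure of $B$ in $\cH$. States on $\CCR(\cK)$ restrict to $\CCR(\cV_P)$ through the map $Z/B\to\cK$. For them, Def.~\ref{def:am} is read with $\cZ$ in place of $Z$. Statements about representations refer to the Weyl algebras. Def.~\ref{def:am} makes sense for any regular state with finite two-point functions, quasi-free or not.

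\begin{theorem}\label{t:unique}
Assume that $\Sigma$ has compact core.
\begin{enumerate}
\item There is a pure quasi-free state $\omega_*$ on $\CCR(\cK)$ which is asymptotically Minkowskian at rate $r^{-a}$ and restricts to a Hadamard state on $\CCR(\cV_P)$.
\item Let $\beta>1$. Every regular state on $\CCR(\cK)$ which is asymptotically Minkowskian at rate $(\log r)^{-\beta}$ is a density matrix, with finite expected particle number, in the Fock representation of $\omega_*$. In particular the pure ones are all unitarily equivalent.
\item If $N\geq1$, then {\rm(2)} is false for $\beta=1$, even for quasi-free Hadamard states.
\item The closure $\cK_{\rm loc}$ of the image of $\cV_P$ in $\cK$ has codimension at most $6N$, and the radical $\mathcal C$ of $q$ on $\cK_{\rm loc}$ has dimension at most $6N$. Two quasi-free states on $\CCR(\cV_P)$, asymptotically Minkowskian at rate $(\log r)^{-\beta}$ with $\beta>1$, are quasi-equivalent if and only if the same elements of $\mathcal C$ have zero variance in both.
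\end{enumerate}
\end{theorem}

Let $\Sigma'$ be a second Cauchy surface with compact core and $N$ asymptotically flat ends, with coordinates $x'$. We call it \emph{comparable} to $\Sigma$ if each of its ends eventually lies in the cone of the corresponding end of $\Sigma$, and there, along $\Sigma'$,
\[
\partial_x^\gamma(x'-\Lambda x)=O(|x|^{1-b-|\gamma|})\quad\text{for all }\gamma.
\]
Here $b>0$, and $\Lambda$ is an orthochronous Lorentz matrix such that the plane $\{(\Lambda x)_0=0\}$ has slope less than $\vartheta$. This allows boosts, rotations, translations and supertranslations, chosen independently in each end.

\begin{theorem}\label{t:slice}
If $\Sigma'$ is comparable to $\Sigma$, the Cauchy evolution identifies $\cK$ with $\cK'$, and the two Fock representations are unitarily equivalent.
\end{theorem}

Consequently every time orientation preserving isometry which maps $\Sigma$ and its coordinates to comparable ones is unitarily implemented. Examples are the time translations and axial rotations of the two-ended subextreme Kerr spacetime.

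\begin{remark}
We do not decide whether any two asymptotically flat Cauchy surfaces are linked by a chain of comparable ones, which is a question of classical relativity. We also do not claim that $\omega_*$ is pure on $\CCR(\cV_P)$ when $\cK_{\rm loc}\neq\cK$.
\end{remark}

\subsection{Summary of the construction}

\subsubsection{The calculus}
We take from \cite{GMoW} the idea of matching a symbolic construction with the exact Minkowski model at infinity. Our models are homogeneous Fourier multipliers. These are determined by their principal symbols, so an identity between complete symbols holds automatically up to an error which is both smoothing and decaying. No Wick rotation is needed.

\subsubsection{Gauge fixing}
As in \cite{G2,GMoW}, we fix the gauge compatibly with $c^\pm$, but at first only on the level of symbols. The space $\cH$ lies at the endpoint of the range of weights available for gauge fixing in \cite{GMoW}, where asymptotic translations appear. We therefore let gauge parameters tend to constants. This is harmless because the resulting gauge data still belong to $\overline B$.

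\subsubsection{The states}
We obtain positivity by adding a smooth positive form, as in \cite{FS,G2}. We obtain exact gauge invariance by minimizing over gauge orbits, which is Krein's shorting of a positive form \cite{AT}. A weighted Korn inequality shows that the minimization changes the covariances only by a smoothing and decaying term. Uniqueness follows by counting eigenvalues.

\subsection{Notation}\label{ss:not}

\subsubsection{Supports}
A \emph{cutoff} is a smooth function with bounded support which is constant far out in each end. All operators $A$ on $\Sigma$ are \emph{proper}: for each cutoff $\phi$ there is a cutoff $\psi$ with $\phi A=\phi A\psi$ and $A\phi=\psi A\phi$. Mapping properties and estimates refer to sections supported in an arbitrary bounded set, with constants depending on that set. These conventions are void if $\Sigma$ has compact core.

\subsubsection{Sobolev spaces}
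A \emph{graded bundle} is a direct sum of tensor bundles, each carrying a weight $\tau\in\{0,\pm\frac12\}$. The components $f_0,f_1$ of Cauchy data have weights $\frac12,-\frac12$. In the ends, tensors are written in the frame $dx^\mu$, and we set $T_Rf(\rx)=R^{3/2-\tau}f(R\rx)$.

Fix a locally finite partition of unity $\sum\varphi_j=1$. Far out in the ends it is dyadic, $\varphi_j=\varphi(\rx/R_j)$ with $R_j$ a power of $2$. The other $\varphi_j$ are compactly supported in charts, and for them $R_j=1$. The space $\cH^s_\sigma$ has the norm
\begin{equation}\label{e:norm}
\|f\|_{s,\sigma}^2=\sum_jR_j^{-2\sigma}\|\langle D\rangle^{s+\tau}T_{R_j}\varphi_jf\|^2_{L^2(\rr^3)},
\end{equation}
and $\cH=\cH^0_0$. These are weighted b-Sobolev spaces, and a larger $\sigma$ allows more growth. For Cauchy data, $q$ is a duality between $\cH^s_\sigma$ and $\cH^{-s}_{-\sigma}$. For compact core, the embedding $\cH^s_\sigma\subset\cH^{s'}_{\sigma'}$ is compact if $s>s'$ and $\sigma<\sigma'$, and trace class if moreover $s>s'+3$.

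\subsubsection{Residual forms}
We set $\alpha=a/2$, so that $0<\alpha<1$. A Hermitian form $p$ is \emph{residual} if $|p(f)|\leq C_m\|f\|^2_{-m,\alpha}$ for all $m$. Residual forms have smooth kernels. We write $\lambda\sim\lambda'$ if $\lambda-\lambda'$ is residual.

\section{Operators with a Minkowskian limit}

This section defines the calculus. Its two statements are proved in Appendix~\ref{app}. An operator between graded bundles has \emph{order $m$} if its entry from weight $\tau$ to weight $\tau'$ has order $m+\tau-\tau'$. Adjoints $A^*$ refer to the $L^2$ product defined by the Riemannian metric $\rg+2\nu\otimes\nu$. We also write $q$ for the matrix of the charge, so that $qA^\dag=A^*q$.

\subsection{Symbols}
Let $\cS^m$ be the space of classical pseudodifferential operators of order $m$ on $\Sigma$, modulo smoothing operators, whose complete symbol in each end has the form
\[
s_\infty(\xi)+\sum_{j\geq0}s_j(\rx,\xi),\qquad
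\partial_\rx^\gamma\partial_\xi^{\gamma'}s_j=O(r^{-a-j-|\gamma|})\ \text{ on }|\xi|=1.
\]
Here $s_\infty$ and $s_j$ are homogeneous in $\xi$, of orders $m$ and $m-j$. The class of an operator $A$ is written $[A]$. Conditions on principal symbols, such as ellipticity or positivity, are always required of $s_\infty$ too.

By the composition formula these spaces are stable under products and adjoints. The usual recursions therefore apply. Elliptic elements are invertible. A self-adjoint element of $\cS^0$ with positive definite principal symbol, acting from a graded bundle to its dual, equals $\mathsf a^*\mathsf a$ for an elliptic $\mathsf a\in\cS^0$ with values in a bundle of weight $0$.

\subsection{Operators}
Let $\Psi^m_\delta$ be the space of classical operators $A$ of order $m$ with the following two properties. Near infinity, the kernel of $A$ only connects points of the same end with comparable values of $r$. As $R\to\infty$, the family $R^{m+\delta}T_RAT_R^{-1}$ is bounded among classical operators of order $m$, locally on $\rr^3\setminus0$. This is the uniform calculus on cylindrical ends, with a weight, cf.~\cite[App.~A]{GMoW}. Both indices add under composition, and
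\[
\Psi^m_\delta:\cH^s_\sigma\to\cH^{s-m}_{\sigma-m-\delta}.
\]
If $[A]=0$, the regularity index on the right can be taken arbitrarily large.

Let $\cR$ be the space of operators which map $\cH^{-k}_\alpha$ continuously to $\cH^k_{-\alpha}$ for all $k$. Let $\cA$ be the space of operators
\[
A=\chi A_0\chi+A_1,\qquad A_1\in\Psi^0_a+\cR,
\]
where $A_0$ is, in each end, a homogeneous Fourier multiplier of order $0$ with symbol smooth on $\rr^3\setminus0$. We call $A_0$ the \emph{limit} of $A$.

\begin{proposition}\label{p:calc}
$\cA$ is stable under products and adjoints, $\cR$ is an ideal in $\cA$, and $A\mapsto[A]$ induces an isomorphism $\cA/\cR\to\cS^0$. Elements of $\cA$ are bounded on $\cH^s_\sigma$ for $|\sigma|\leq\alpha$, and for the norms $\|(\log r)^{-\beta/2}f\|$. Moreover $A-\chi A_0\chi$ maps $\cH^s_\alpha$ to $\cH^s_{-\alpha}$.
\end{proposition}

\begin{lemma}\label{l:dom}
If $R=R^\dag\in\cR$, there is a positive residual form $p$ such that $|q(f,Rf)|\leq p(f)$ for all $f\in\cH$ of bounded support.
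\end{lemma}

\section{Hadamard projectors}

\begin{proposition}\label{p:had}
One has $[K]\in\cS^1$, and its limit is the flat operator $K_0$. There are $c_k^\pm\in\cA$, $k=1,2$, with limit $c_0^\pm$, such that:
\begin{enumerate}
\item $c_k^++c_k^-=1$, $(c_k^\pm)^\dag=c_k^\pm$ and $[c_k^\pm]^2=[c_k^\pm]$;
\item $[c_2^\pm][K]=[K][c_1^\pm]$;
\item if $A^\pm\in\cA$ satisfy $[A^\pm]=[c_2^\pm A^\pm c_2^\pm]$, then forms $\lambda^\pm$ which differ from $\pm q(\cdot,A^\pm\cdot)$ by smooth kernels satisfy Def.~\ref{def:had}\,{\rm(3)}.
\end{enumerate}
\end{proposition}

We write $c^\pm=c_2^\pm$. Changing $c^\pm$ by an element of $\cR$ does not affect \eqref{e:uh}.

\begin{proof}
In Gaussian coordinates near a point of $\Sigma$, the equation $D_ku=0$ reads $\nabla_tf=\mathrm iH_k(t)f$. The principal symbol of $H_k$ is $\left(\begin{smallmatrix}0&1\\|\xi|^2&0\end{smallmatrix}\right)$, with eigenvalues $\pm|\xi|$. We use the standard factorization of $D_k$, see \cite[Sect.~5]{GMW} or \cite[Sect.~7]{GMoW}, which is a local and symbolic construction. Modulo smoothing operators, it gives complementary projections $c_k^\pm(t)$ which are self-adjoint for the charge and commute with $\nabla_t-\mathrm iH_k$. Their principal symbols are the spectral projections for $\pm|\xi|$.

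If $\mathcal U$ solves the Cauchy problem for $D_2$, then $\mathcal Uc^\pm$ is a half-wave propagator, so $\mathrm{WF}(\mathcal Uc^\pm)'\subset\cN^\pm\times(T^*\Sigma\setminus0)$. Its adjoint is a multiple of $c^\pm\varrho G_2$. Composition of wavefront sets gives (3), cf.~\cite[Sect.~11.1]{G1}.

Each homogeneous term of $c_k^\pm$ is computed from the previous ones by differentiation, algebraic operations and division by $|\xi|$. At a point of $\Sigma$ it is therefore a smooth function of $\xi$ and of a finite jet of $\rg$, and this function is covariant under dilations. The same holds for $K$. By \eqref{e:af}, the metrics with components $\rg_{\mu\nu}(Rx)$ equal $\boldsymbol\eta+O(R^{-a})$ in $C^\infty$ near the unit sphere of $\Sigma$. For $\boldsymbol\eta$ the symbols are those of $c_0^\pm$ and $K_0$. Hence $[c_k^\pm]\in\cS^0$ and $[K]\in\cS^1$. Lift $[c_k^+]$ to $\cA$ by Prop.~\ref{p:calc}, take the $\dag$-self-adjoint part, and set $c_k^-=1-c_k^+$. This gives (1).

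Finally, $Y=c_2^\mp(t)K(t)c_1^\pm(t)$ intertwines $\nabla_t-\mathrm iH_1$ and $\nabla_t-\mathrm iH_2$ modulo smoothing operators. Its leading homogeneous term $y$ thus satisfies $\mp|\xi|y=\pm|\xi|y$. All terms vanish, which proves (2).
\end{proof}

\section{Gauge fixing}

\subsection{Symbolic gauge fixing}

\begin{lemma}\label{l:symb}
There is $\ell\in\cS^{-1}$ with $\ell[K]=1$ and $\ell[c_2^\pm]=[c_1^\pm]\ell$. Set
\[
\mathsf e=[K]\ell,\qquad\pi=(1-\mathsf e)(1-\mathsf e^\dag),\qquad\pi^\pm=\pi[c^\pm].
\]
Then $\pi$ and $\pi^\pm$ are $\dag$-self-adjoint projections commuting with $[c^\pm]$, and $\pi^\pm[K]=0$. There is an elliptic $\mathsf a\in\cS^0$, with values in a bundle of weight $0$, such that
\begin{align}
\pi^*\mathsf a^*\mathsf a&=q(\pi^+-\pi^-),\label{e:a1}\\
\mathsf a^*\mathsf a\pm q\pi&=2(\mathsf a\pi^\pm)^*\mathsf a\pi^\pm+(\mathsf a(1-\pi))^*\mathsf a(1-\pi).\label{e:a2}
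\end{align}
\end{lemma}

\begin{proof}
Identify the range of the principal symbol of $c_j^\pm$ with the fiber of $V_j$, through $f\mapsto f_0$. Let $k=(\pm|\xi|,\xi)$ be the associated null covector. On these ranges the principal symbol of $K$ is $w\mapsto\mathrm iI(k\otimes_{\rm s}w)$, which is injective. Choose $\ell_0\in\cS^{-1}$ whose principal symbol is a left inverse of that of $K$, and set
\[
\ell_1=(\ell_0[K])^{-1}\ell_0,\qquad \ell=[c_1^+]\ell_1[c_2^+]+[c_1^-]\ell_1[c_2^-].
\]
This $\ell$ has the required properties by Prop.~\ref{p:had}. We have $\mathsf e^2=\mathsf e$ and $\mathsf e[K]=[K]$. From $K^\dag K=0$ we get $\mathsf e^\dag[K]=0$ and $\mathsf e^\dag\mathsf e=0$. The algebraic properties of $\pi$ and $\pi^\pm$ follow.

On the range of the principal symbol of $c^\pm$, the form $\pm q$ equals $2|\xi|(u|Iu)_{V_2}$. The kernel of the principal symbol of $K^\dag$ is there the $6$-dimensional space $\{u:k^\mu u_{\mu\nu}=0\}$. Its elements are $u=u^\perp+k\otimes_{\rm s}w$, where $w$ is orthogonal to $k$ and $u^\perp$ is a tensor on the spacelike plane orthogonal to $k$ and $\nu$. For these,
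\[
(u|Iu)_{V_2}=2\big(|u^\perp|^2-\tfrac12|\mathrm{tr}\,u^\perp|^2\big).
\]
This form is non-negative of rank $2$. Its null space contains the $4$-dimensional range of the symbol of $K$, hence equals it. The range of the principal symbol of $\pi^\pm$ is a complement of this null space, so $\pm q$ is positive definite on it.

Let $\mathsf n\in\cS^0$ be self-adjoint with principal symbol $\mathrm{diag}(|\xi|,|\xi|^{-1})$. By the above,
\[
q(\pi^+-\pi^-)+(1-\pi)^*\mathsf n(1-\pi)
\]
has positive definite principal symbol, so it equals $\mathsf a^*\mathsf a$ with $\mathsf a$ elliptic. The identities \eqref{e:a1} and \eqref{e:a2} follow from $(\pi^\pm)^*q=q\pi^\pm$.
\end{proof}

\subsection{A parametrix for $K$}
For general $\Sigma$, let $\overline B$ be the space of limits in $\cH$ of sequences in $B$ supported in a fixed bounded set.

\begin{lemma}\label{l:L}
There is an operator $L$, mapping $\cH^s_\alpha$ to $\cH^{s+1}_{\alpha+1}$ for all $s$, such that:
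\begin{enumerate}
\item $e=KL$ belongs to $\cA$, and $[e]=\mathsf e$;
\item $1-LK$ maps $\cH^{-k}_{\alpha+1}$ to $\cH^k_{\alpha/2+1}$ for all $k$;
\item $ef\in\overline B$ for $f\in\coinf$, and $e^\dag f=0$ for $f\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_0=\ell_\infty(D)$, so that $L_0K_0=1$. Choose $\zeta\in\coinf(\rr^3)$ with $\int\zeta=1$ and $\zeta\chi=0$, and subtract a constant:
\[
\widetilde L_0f=L_0f-\Big(\int\zeta\,(L_0f)_0\,d\rx,\ 0\Big).
\]
Translations are Killing fields of $\boldsymbol\eta$, so $K_0\widetilde L_0=K_0L_0$. Also $\widetilde L_0K_0\chi=\chi$. By Lemma~\ref{l:mult}, $\widetilde L_0=L'+L''$, where $L'\in\Psi_0^{-1}$ and $L''$ maps $\cH^{-k}_\sigma$ to $\cH^k_{\sigma+1}$ for $0<\sigma<1$. By asymptotic summation, choose $L_1\in\Psi_a^{-1}$ so that $L=\chi\widetilde L_0\chi+L_1$ has symbol $\ell$.

The operators $K'=K\chi-\chi K_0$ and $K''=\chi K-K_0\chi$ belong to $\Psi^1_a$. They map $\cH^{s+1}_{\alpha+1}$ to $\cH^s_{-\alpha}$. We have
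\[
KL=\chi K_0L_0\chi+K'\widetilde L_0\chi+KL_1,\qquad
LK=\chi^2+\chi\widetilde L_0K''+L_1K.
\]
Since $K'L''\chi\in\cR$, the first identity gives (1). By the second, $LK-1-\chi L''K''$ lies in $\Psi^0_a$ and has zero symbol. Using $\cH^s_{-\alpha}\subset\cH^s_{\alpha/2}$ for the term $\chi L''K''$, we obtain (2).

Let $f\in\coinf$ and $w=Lf$. Then $w$ is smooth with bounded support, and $w_0$ and $rw_1$ are symbols of order $0$ in the ends. Let $\theta_T=\theta(T^{-1}\log r)$, where $\theta(t)=1$ for $t\leq1$ and $\theta(t)=0$ for $t\geq2$. Then
\[
K\theta_Tw=\theta_Tef+[K,\theta_T]w\in B.
\]
The commutator term is supported in $O(T)$ dyadic shells and has norm $O(T^{-1})$ in each. Its norm is thus $O(T^{-1/2})$, so $ef\in\overline B$. Finally, for $f\in Z$ and $g\in\coinf$ we have $q(e^\dag f,g)=q(K^\dag f,Lg)=0$.
\end{proof}

\subsection{A Korn inequality}
The next estimate controls a gauge error by $Kw$ rather than by the gauge parameter $w$.

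\begin{proposition}\label{p:korn}
Let $A\in\cA$ with $[A][K]=0$. For each cutoff $\phi$ there is a cutoff $\phi'$ such that
\[
\|\phi Ab\|_{m,-\alpha}\leq C_m\|\phi'b\|,\qquad b\in B,\ m\geq0.
\]
\end{proposition}

\begin{proof}
Write $A=\chi A_0\chi+A_1$. Since $A_0K_0=0$, we have $AK=\chi A_0K''+A_1K$. By Lemma~\ref{l:mult} this is an element of $\Psi^1_a$ with zero symbol, plus an operator mapping $\cH^{-k}_{\alpha+1}$ to $\cH^k_{-\alpha}$ for all $k$. Hence
\begin{equation}\label{e:AK}
AK:\cH^{1/2}_{\alpha+1}\to\cH^m_{-\alpha}.
\end{equation}

Next let $\Omega_0\subset\Sigma$ be relatively compact and open, with smooth boundary. We claim that, with norms taken over $\Omega_0$,
\begin{equation}\label{e:korn}
\|w\|_{H^1\oplus L^2}\leq C\|Kw\|_{L^2\oplus H^{-1}}+C\|w\|_{L^2\oplus H^{-1}}.
\end{equation}
It suffices to consider smooth $w$. Let $X$ solve $D_1X=0$ with data $w$, and let $u=dX$. Then
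\[
\nabla_\mu\nabla_\nu X_\rho=\nabla_\mu u_{\nu\rho}+\nabla_\nu u_{\mu\rho}-\nabla_\rho u_{\mu\nu}+(\mathbf{Riem}*X)_{\mu\nu\rho}.
\]
The Cauchy data of $Iu$ are $Kw$. Hence the right hand side of \eqref{e:korn} bounds the $H^{-1}$ norms of $\nabla X|_\Sigma$ and of its tangential derivatives. Now \eqref{e:korn} follows from Ne\v cas' inequality $\|v\|_{L^2}\leq C(\|v\|_{H^{-1}}+\|\nabla v\|_{H^{-1}})$ on $\Omega_0$, see \cite{N}.

Choose a cutoff $\psi$, equal to $1$ for large $r$, with $\phi AK=\phi AK\psi$. Let $\Omega\supset\supp\psi$ be a bounded open set with compact smooth boundary. Let $E$ and $F$ be the spaces of restrictions to $\Omega$ of $\cH^{1/2}_{\alpha+1}$ and $\cH^{-1/2}_\alpha$. Locally these are $H^1\oplus L^2$ and $L^2\oplus H^{-1}$. For $w\in E$,
\[
\psi w=L\psi Kw+L[K,\psi]w+(1-LK)\psi w.
\]
The last two terms are compact operators of $w$, by Rellich's lemma and Lemma~\ref{l:L}\,(2). Apply \eqref{e:korn} on $\Omega$ truncated at large $r$ to estimate $(1-\psi)w$. We obtain $\|w\|_E\leq C\|Kw\|_F+\|Qw\|$ with $Q$ compact. Therefore $K:E\to F$ has closed range.

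So for $b=Kw\in B$ there is $w'\in E$ with $Kw'=b$ on $\Omega$ and $\|w'\|_E\leq C\|b\|_F\leq C\|\phi'b\|$, where $\phi'=1$ on $\Omega$. We may have chosen $\psi=1$ near the support of a cutoff $\psi_1$ with $\phi A=\phi A\psi_1$. Then $\phi Ab=\phi AK\psi w'$, and \eqref{e:AK} completes the proof.
\end{proof}

\subsection{Exact gauge fixing for compact core}
If $\Sigma$ has compact core, the elements of $\cR$ are trace class on $\cH$, and
\begin{equation}\label{e:RBR}
\cR\,\mathcal B(\cH)\,\cR\subset\cR.
\end{equation}

\begin{proposition}\label{p:exact}
Assume that $\Sigma$ has compact core. There is a projection $e_*\in\cA$ of $\cH$ onto $\overline B$ with $[e_*]=\mathsf e$. The operator $\Pi_*=(1-e_*)(1-e_*^\dag)$ is a $\dag$-self-adjoint projection with symbol $\pi$, which vanishes on $\overline B$. Moreover $\cZ=\Ker e_*^\dag=\overline B\oplus\Ran\Pi_*$.
\end{proposition}

\begin{proof}
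Since $e^2-e\in\cR$ is compact, the spectrum of $e$ can accumulate only at $0$ and $1$. Choose $0<t<1$ so that the line $\operatorname{Re}z=t$ misses it. Let $h$ be the indicator function of $\{\operatorname{Re}z>t\}$. Near the spectrum,
\[
h(z)=z+(1-2z)(z^2-z)+(z^2-z)^2h_1(z)
\]
with $h_1$ holomorphic. By \eqref{e:RBR}, the projection $e_1=h(e)$ lies in $e+\cR$. As $h(0)=0$, we have $\Ran e_1\subset\Ran e\subset\overline B$.

Thus $1-e_1$ restricts to a projection of $\overline B$. By Prop.~\ref{p:korn} it maps $\overline B$ continuously to every $\cH^m_{-\alpha}$. It is therefore compact, and its range $W$ is finite dimensional. Choose a projection $\varpi$ onto $W$ given by pairings with elements of $\coinf$. Then $\varpi\in\cR$, and $e_*=e_1+\varpi(1-e_1)$ has range in $\overline B$ and is the identity on $\overline B$.

The kernel of $e_*^\dag$ is the $q$-orthogonal of $\overline B$, which is $\cZ$. Since $\overline B\subset\cZ$, we have $e_*^\dag e_*=0$. The remaining statements follow from this identity.
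\end{proof}

From now on we identify $\cK$ with $\Ran\Pi_*$. The charge is a duality of this space with itself.

\section{Hadamard states}

\subsection{A criterion for the asymptotics}

\begin{lemma}\label{l:crit}
Suppose that $\lambda^\pm(f)=\pm q(f,c^\pm f)+p^\pm(f)$ on $Z$, or on $\cZ$, with $p^\pm$ residual. Then \eqref{e:uh} and \eqref{e:av} hold on this space with $\epsilon=r^{-a}$.
\end{lemma}

\begin{proof}
We have $q(f,c^\pm f)\sim q(c^\pm f,c^\pm f)$, which gives \eqref{e:uh}. Next,
\[
q(f,c^\pm f)-q_0(\chi f,c_0^\pm\chi f)=q\big(f,(c^\pm-\chi c_0^\pm\chi)f\big)+(q-q_0)(\chi f,c_0^\pm\chi f).
\]
The matrix $q-q_0$ is a symbol of order $-a$. By Prop.~\ref{p:calc} and Lemma~\ref{l:mult}, both terms are $O(\|f\|^2_{0,\alpha})$. This norm is equivalent to $\|r^{-a/2}f\|$.
\end{proof}

\subsection{Proof of Theorem \ref{t:exist}}
Set $\Pi=(1-e)(1-e^\dag)$, with $e$ from Lemma~\ref{l:L}. By part (3) of that lemma,
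\begin{equation}\label{e:onZ}
\Pi f-f\in\overline B,\qquad q(f,\Pi g)=q(f,g),\qquad f,g\in Z.
\end{equation}

\subsubsection{A positive form}
Choose $A,A'\in\cA$ with symbols $\mathsf a,\mathsf a^{-1}$, so that $A'A=1+R$ with $R\in\cR$. By \eqref{e:a2}, the form $\|Af\|_{L^2}^2\pm q(f,\Pi f)$ is a sum of squares plus $q(f,R^\pm f)$, with $R^\pm\in\cR$. By Lemma~\ref{l:dom} there is a positive residual form $p$ which dominates $|q(f,R^\pm f)|$. We add to it the residual form $\|Rf\|^2$. Then
\[
\mu(f)=\|Af\|_{L^2}^2+p(f)
\]
satisfies, for each cutoff $\phi$ and all $f\in\cH$ of bounded support,
\begin{equation}\label{e:mu}
\mu(f)\geq|q(f,\Pi f)|,\qquad\|\phi f\|^2\leq C_\phi\,\mu(f).
\end{equation}
The constant $C_\phi$ does not depend on the support of $f$.

\subsubsection{The covariances}
We define
\[
\lambda(f)=\inf_{b\in B}\mu(\Pi f+b),\qquad\lambda^\pm(f)=\tfrac12\big(\lambda(f)\pm q(f,\Pi f)\big).
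\]
The infimum is a squared distance to a subspace in a pre-Hilbert space, so $\lambda$ is a positive Hermitian form. It does not change if $B$ is replaced by $\overline B$.

For $f\in Z$, \eqref{e:onZ} gives $\lambda(f)=\inf_{b\in B}\mu(f+b)$. In particular $\lambda$ vanishes on $B$, hence on $Z\times B$ by the Cauchy--Schwarz inequality. Moreover \eqref{e:onZ} and \eqref{e:mu} give
\[
\mu(f+b)\geq|q(f+b)|=|q(f)|,\qquad f\in Z,\ b\in B.
\]
Thus $\lambda(f)\geq|q(f)|$ on $Z$. This proves (1) and (2) of Def.~\ref{def:had}.

\subsubsection{The effect of the minimization}
We have
\[
0\leq\mu(\Pi f)-\lambda(f)=\sup_{0\neq b\in B}\frac{|\mu(\Pi f,b)|^2}{\mu(b)}.
\]
Write $\mu(\Pi f,b)=q(f,Yb)+p(\Pi f,b)$, where $Y=q^{-1}\Pi^*A^*A\in\cA$. By \eqref{e:a1}, $[Y]=\pi^+-\pi^-$, so $[Y][K]=0$. Let $f$ be supported in a bounded set, and let $\phi=1$ near that set. Prop.~\ref{p:korn} and \eqref{e:mu} yield
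\[
|q(f,Yb)|\leq C\|f\|_{-m,\alpha}\|\phi Yb\|_{m,-\alpha}\leq C\|f\|_{-m,\alpha}\,\mu(b)^{1/2}.
\]
Also $|p(\Pi f,b)|^2\leq p(\Pi f)\mu(b)$. Hence $\lambda(f)\sim\mu(\Pi f)$. By \eqref{e:a1} and Prop.~\ref{p:calc} we conclude that
\begin{equation}\label{e:final}
\lambda^\pm(f)\sim\pm q\big(f,(1-e)c^\pm(1-e^\dag)f\big).
\end{equation}
The operator on the right has symbol $\pi^\pm$, so Prop.~\ref{p:had}\,(3) gives the Hadamard condition. For $f\in Z$ the right hand side equals $\pm q(f,c^\pm f)$, and Lemma~\ref{l:crit} gives the asymptotics. \qed

\subsection{The pure state}
We prove Thm.~\ref{t:unique}\,(1). Now $\mu$ is a scalar product defining the topology of $\cH$, and $\mu=q(\cdot,S\cdot)$ with $S\in\cA$. We use the usual polar decomposition, cf.~\cite{KW}.

Let $X=\Pi_*S\Pi_*$. By \eqref{e:a1}, $[X]=\pi^+-\pi^-$. On $\cK$ we have $q(f,Xg)=\mu(f,g)$, so $X$ is invertible and $\mu$-self-adjoint there. Therefore $X^2+1-\Pi_*=1+R$ has strictly positive spectrum, and $R\in\cR$. By \eqref{e:RBR}, $(1+R)^{-1/2}\in1+\cR$. It follows that
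\[
J=X(1+R)^{-1/2}\in\cA
\]
has symbol $\pi^+-\pi^-$ and equals $\operatorname{sgn}X$ on $\cK$. Set
\[
\Pi^\pm=\tfrac12(\Pi_*\pm J),\qquad\lambda_*^\pm(f)=\pm q(f,\Pi^\pm f).
\]
The $\Pi^\pm$ are $\dag$-self-adjoint, vanish on $\overline B$, and are complementary projections of $\cK$. Since $q=\mu(\cdot,X^{-1}\cdot)$ on $\cK$, the forms $\lambda_*^\pm$ are positive, and their sum defines the topology of $\cK$. They are thus the covariances of a pure quasi-free state $\omega_*$, see \cite[Chap.~4]{G1}.

Since $[\Pi^\pm]=\pi^\pm$, the relation \eqref{e:final} holds for $\lambda_*^\pm$ with $e_*$ in place of $e$. As $e_*^\dag=0$ on $\cZ$, Prop.~\ref{p:had}\,(3) and Lemma~\ref{l:crit} complete the proof. \qed

\section{Uniqueness of the representation}

In this section $\Sigma$ has compact core, and $\cK$ carries the scalar product $\lambda_*^++\lambda_*^-$.

\subsection{Compactly supported data}

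\begin{lemma}\label{l:codim}
The space of $v\in\cK$ with $q(v,Z)=0$ has dimension at most $6N$.
\end{lemma}

\begin{proof}
We first show that $v$ is pure gauge. We use the following result of Hintz \cite[Thm.~1.1]{H}. Let $F$ be a smooth space-compact symmetric tensor with $\delta F=0$, such that $\int_\Sigma F(\nu,X)=0$ for all Killing fields $X$. Then $F=Pu$ for a smooth space-compact $u$.

Apply it to $F=-I(dy)$, where $y$ is a smooth space-compact solution of $D_1y=0$ subject to finitely many linear conditions. After a gauge transformation we may assume $\delta u=y$, and then $D_2u=0$. Hence $K^\dag\coinf$ has finite codimension in $\coinf$. By the open mapping theorem for LF spaces, a continuous functional vanishing on $Z$ factors continuously through $K^\dag$. Thus $v=Kw$ for a distribution $w$. By ellipticity $w$ is locally in $H^1\oplus L^2$.

Fix an end. Let $|w|_j$ be the $H^1\oplus L^2$ norm of $(w_0,2^jw_1)(2^j\,\cdot)$ on $\{\frac12<|\rx|<4\}$. On this annulus $K_0$ has closed range by \eqref{e:korn}, and its kernel consists of the data of Killing fields of $\boldsymbol\eta$. After rescaling, $K-K_0=O(2^{-aj})$, and the rescaled $Kw$ is bounded because $v\in\cH$. So there are flat Killing fields $\kappa_j=t_j+\Omega_jx$ with
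\[
|w-\kappa_j|_j\leq C(1+2^{-aj}|w|_j).
\]
Set $n_j=|t_j|+2^j|\Omega_j|$, which is comparable to $|\kappa_j|_j$. Absorbing small terms and comparing consecutive annuli, we get for large $j$
\begin{equation}\label{e:rec}
|w-\kappa_j|_j+|t_{j+1}-t_j|+2^j|\Omega_{j+1}-\Omega_j|\leq C(1+2^{-aj}n_j).
\end{equation}
By the discrete Gronwall lemma $2^{-j}n_j$ is bounded. Hence $2^{-j}t_j\to0$, and $\Omega_j$ has a limit $\Omega$ in the complexified Lorentz algebra. It is characterized by $2^{-j}|w-\Omega x|_j\to0$, so it depends linearly on $w$.

It remains to show that $v=0$ if these $N$ limits vanish. Suppose $n_j=O(2^{cj})$ with $0<c\leq1$. Sum \eqref{e:rec} from below for $t_j$ and from infinity for $\Omega_j$. This gives $n_j=O(2^{c'j})$ for every $c'>\max(c-a,0)$. After finitely many steps $|w|_j=O(2^{\alpha j/2})$, so $w\in\cH^{1/2}_{\alpha+1}$. The operator $\Pi_*K$ is continuous on this space and vanishes on the dense subspace $\coinf$. Thus $v=\Pi_*Kw=0$.
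\end{proof}

\subsection{A trace class estimate}

\begin{proposition}\label{p:trace}
Let $\cY\subset\cK$ be closed and of finite codimension. Let $\lambda^\pm\geq0$ be forms on $\cY$ with $\lambda^+-\lambda^-=q$, which satisfy \eqref{e:uh} and \eqref{e:av} with $\epsilon=(\log r)^{-\beta}$, $\beta>1$. Then $s=\lambda^+-\lambda_*^+=\lambda^--\lambda_*^-$ is trace class on $\cY$.
\end{proposition}

\begin{proof}
Let $\theta_j=\theta(2^{-j}r)$, with $\theta$ as in the proof of Lemma~\ref{l:L} and $j$ large. Decompose $f\in\cY$ as
\[
f=g^++g^-+g,\qquad g^\pm=\Pi^\pm\theta_jf,\quad g=\Pi_*(1-\theta_j)f.
\]
We impose two sets of linear conditions on $f$. First, $g^\pm\in\cY$; the number of these conditions is bounded. Second, expand each of the $O(j)$ rescaled pieces of $\theta_jf$ in \eqref{e:norm} in a Fourier series on a cube, and require the coefficients of frequency at most $k$ to vanish. These are $O(jk^3)$ conditions, and they imply $\|\theta_jf\|_{-m,0}\leq Ck^{-m}\|f\|$.

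Since $c^\mp\Pi^\pm\in\cR$, \eqref{e:uh} gives $\lambda^\mp(g^\pm)\leq C\|\theta_jf\|^2_{-m,0}$. Also $\lambda_*^\mp(g^\pm,\cdot)=0$. By the Cauchy--Schwarz inequality,
\[
|s(g^\pm,h)|=|\lambda^\mp(g^\pm,h)|\leq Ck^{-m}\|f\|\|h\|,\qquad h\in\cY.
\]
By \eqref{e:av} for both $\lambda^\pm$ and $\lambda^\pm_*$, and by Prop.~\ref{p:calc},
\[
|s(g)|\leq C\|\epsilon^{1/2}(1-\theta_j)f\|^2\leq Cj^{-\beta}\|f\|^2.
\]
Take $k=j^{\beta/m}$. Then $|s(f)|\leq Cj^{-\beta}\|f\|^2$ on a subspace of codimension $O(j^{1+3\beta/m})$. By the min-max principle, the $n$-th singular value of $s$ is $O(n^{-\beta/(1+3\beta/m)})$. This is summable for large $m$.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:unique}}
We use two classical results. First, a regular state with finite expected particle number is normal in the Fock representation \cite[Thm.~5.2.14]{BR}. Second, by Araki and Yamagami \cite{AY}, two quasi-free states are quasi-equivalent if and only if they induce the same topology and the square roots of their covariance operators differ by a Hilbert--Schmidt operator. These operators act on the separated completion, with any common scalar product, and the charge may be degenerate. By \cite{PS}, the Hilbert--Schmidt condition holds if the covariances differ by a trace class form.

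\emph{Proof of (2).} The expected particle number is
\[
\Tr\lambda^-|_{\Ran\Pi^+}+\Tr\lambda^+|_{\Ran\Pi^-}=\Tr s.
\]
It is finite by Prop.~\ref{p:trace} with $\cY=\cK$.

\emph{Proof of (3).} Let $\Pi_0\neq0$ be the limit of $\Pi_*$ in one end. Choose $v\in\coinf(\rr^3\setminus0)$ with $\Pi_0v\neq0$, and let $v_j=T_{2^j}^{-1}v$. With $j_0$ large, set
\[
s(f)=\sum_{j\geq j_0}j^{-1}|q(v_j,\Pi_*f)|^2.
\]
Then $s(f)\leq C_m\|f\|^2_{-m,0}$ and $s(f)\leq C\|(\log r)^{-1/2}f\|^2$. So $\lambda_*^\pm+s$ are the covariances of a quasi-free Hadamard state, asymptotically Minkowskian at rate $(\log r)^{-1}$.

By Prop.~\ref{p:calc}, $\|\Pi_*v_j-\chi\Pi_0v_j\|\to0$. Since $\Pi_0$ commutes with dilations, $\liminf\|\Pi_*v_j\|>0$. Hence $\Tr s=\infty$. If the state were normal in the irreducible representation of $\omega_*$, it would be quasi-equivalent to $\omega_*$. Then $(\lambda_*^\pm+s)^{1/2}$ would be Hilbert--Schmidt on $\Ran\Pi^\mp$, where $\lambda_*^\pm$ vanishes. This would give $\Tr s<\infty$, a contradiction.

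\emph{Proof of (4).} The $q$-orthogonal of $\cK_{\rm loc}=\overline Z\cap\cK$ in $\cK$ is the space in Lemma~\ref{l:codim}. This gives both dimension bounds. The covariances of a state as in (4) are bounded by \eqref{e:uh}. They extend to $\overline Z$, vanish on $\overline B$, and still satisfy \eqref{e:uh} and \eqref{e:av}.

By Prop.~\ref{p:trace}, $\lambda^++\lambda^-$ is a trace class perturbation of the scalar product of $\cK_{\rm loc}$. It therefore induces the quotient topology modulo its null space. By the Cauchy--Schwarz inequality this null space lies in $\mathcal C$. So two such states induce the same topology if and only if their null spaces agree. Their covariances differ by a trace class form, and the Araki--Yamagami criterion gives (4). \qed

\subsection{Change of Cauchy surface}
We prove Thm.~\ref{t:slice}. By Thm.~\ref{t:unique}\,(2), decreasing $a$ does not change the Fock representation, so we may use the same $a$ for both surfaces. Let $U$ be the Cauchy evolution of $D_2$ from $\Sigma$ to $\Sigma'$. In each end, let $U_0$ be the flat evolution from $\{x_0=0\}$ to $\{(\Lambda x)_0=0\}$, with the final data written in the coordinates $\Lambda x$.

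The second plane has slope less than $\vartheta<1$. So for large $R$, the causal curves from $\Sigma\cap\{R\leq r\leq2R\}$ to $\Sigma'$ stay in the cone, in a region where $|x|$ is comparable to $R$. The same holds with the surfaces exchanged. After rescaling by $R$, the metric, the surfaces and the coordinates differ there from the flat ones by $O(R^{-\delta})$ in $C^\infty$, where $\delta=\min(\alpha,b)$.

Energy estimates on the rescaled regions are therefore uniform in $R$. They show that $U$ and $U_0$ are isomorphisms on all the spaces $\cH^s_\sigma$. As $U$ preserves the charge and maps $B$ onto $B'$, it identifies $\cK$ with $\cK'$. Applied to the difference of the curved and flat solutions, the same estimates give
\[
U-\chi U_0\chi:\cH^{k}_0\to\cH^0_{-\delta}
\]
for some fixed $k$. The splitting into positive and negative frequencies is Lorentz invariant, so $c_0^+U_0=U_0c_0^+$. Together with Prop.~\ref{p:calc}, this shows that
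\begin{equation}\label{e:W1}
W=c'^+U-Uc^+:\cH^{k}_0\to\cH^0_{-\delta}.
\end{equation}

We claim that also
\begin{equation}\label{e:W2}
W:\cH^{-m}_0\to\cH^m_0\quad\text{for all }m.
\end{equation}
Write $W=c'^+Uc^--c'^-Uc^+$. By Lemma~\ref{l:mult} we may replace the projectors by elements of $\Psi^0_0$, and then work on one rescaled region at a time. By the factorization of $D_2$, the solution with data $c^\pm f$ is microlocally smooth on $\cN^\mp$ near $\Sigma$. By propagation of singularities the same holds near $\Sigma'$. By the factorization at $\Sigma'$, $c'^\mp Uc^\pm f$ is smooth. Each of these steps is an elliptic, propagation or trace estimate on a compact set. Its constants depend on finitely many derivatives of the rescaled metric and surfaces, so they are uniform in $R$. This proves \eqref{e:W2}.

Interpolation between \eqref{e:W1} and \eqref{e:W2} shows that $W$ maps $\cH$ to $\cH^4_{-\delta/2}$. Hence $W$ is trace class. For $f\in\cZ$, the difference $\lambda'^+_*(Uf)-\lambda^+_*(f)$ equals $q(f,U^{-1}Wf)$ up to residual forms in $f$ and in $Uf$, which are trace class as well. So the pure state $\omega'_*$ has finite expected particle number relative to $\omega_*$. It is therefore a vector state in the Fock representation of $\omega_*$. \qed

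\appendix
\section{Pseudodifferential calculus}\label{app}

\subsection{Homogeneous multipliers}
We regard $\rr^3$ as a manifold with one end and compact core.

\begin{lemma}\label{l:mult}
Let $A_0$ be a homogeneous Fourier multiplier between graded bundles on $\rr^3$, with symbol smooth away from $0$.
\begin{enumerate}
\item If $A_0$ has order $0$, then $A_0=A'+A''$, where $A'\in\Psi^0_0$ and $A'':\cH^{-k}_\sigma\to\cH^k_\sigma$ for all $k$ and $|\sigma|<1$.
\item Let $A_0$ have order $-1$ and act between Cauchy data. Set $\widetilde A_0f=A_0f-(\int\zeta(A_0f)_0,0)$, where $\zeta\in\coinf$ and $\int\zeta=1$. Then $\widetilde A_0=A'+A''$, where $A'\in\Psi^{-1}_0$ and $A'':\cH^{-k}_\sigma\to\cH^k_{\sigma+1}$ for all $k$ and $0<\sigma<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an entry of degree $m\geq-2$, acting on a component of weight $\tau$. Set $\gamma=\sigma+\tau-\frac32$, so that this component is measured against $r^\gamma$ in $\cH^s_\sigma$. The output is to be measured against $r^{\gamma-m}$. The kernel is $h(\rx-\mathrm y)$, where $h$ is smooth and homogeneous of degree $-3-m$ away from $0$.

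Define $A'$ by cutting the kernel off smoothly to $|\rx-\mathrm y|\leq\frac12\langle\rx\rangle$. By homogeneity $A'$ lies in the stated class. The remaining kernel is smooth and $O((\langle\rx\rangle+\langle\mathrm y\rangle)^{-3-m})$. It stays so under any number of derivatives $\langle\rx\rangle\partial_\rx$ and $\langle\mathrm y\rangle\partial_{\mathrm y}$. Its block from the shell of radius $2^l$ to that of radius $2^j$ thus has norm at most
\[
C2^{-(\gamma+3)(j-l)}\ \text{ if }j\geq l,\qquad C2^{(\gamma-m)(l-j)}\ \text{ if }l\geq j,
\]
between any Sobolev orders. Schur's test applies if $-3<\gamma<m$. This holds in case (1), and for the second row in case (2).

For the first row in case (2) we have $m\in\{-1,-2\}$ and $\gamma-m=\sigma$. We subtract from the kernel $\int\zeta(\mathrm z)h(\mathrm z-\mathrm y)d\mathrm z$, which is a symbol of order $-3-m$ in $\mathrm y$. By the mean value theorem the remaining kernel is now
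\[
O\big(\langle\mathrm y\rangle^{-3-m}\min(1,\langle\rx\rangle/\langle\mathrm y\rangle)\big),
\]
with the same derivative bounds. Its blocks have norm at most $C2^{-\sigma(j-l)}$ if $j\geq l$, and $C2^{(\sigma-1)(l-j)}$ if $l\geq j$. Schur's test applies for $0<\sigma<1$.
\end{proof}

\subsection{Proof of Proposition \ref{p:calc}}
Let $\mathcal W$ be the space of operators mapping $\cH^{-k}_\sigma$ to $\cH^k_\sigma$ for all $k$ and $|\sigma|\leq\alpha$. By Lemma~\ref{l:mult}, $\cA\subset\Psi^0_0+\mathcal W$, which gives boundedness on $\cH^s_\sigma$. Boundedness for $\sigma=\pm\alpha$ shows that the dyadic blocks are $O(2^{-\alpha|j-l|})$. The logarithmic weights are then handled by Schur's test.

Elements of $\mathcal I=\Psi^0_a+\cR$ map $\cH^s_\alpha$ to $\cH^s_{-\alpha}$. Hence $\mathcal I$, like $\cR$, is stable under left and right multiplication by $\Psi^0_0+\mathcal W$. This also holds on $\rr^3$, where $\chi^2-1\in\Psi^0_a$. Therefore
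\[
\chi A_0\chi\,\chi B_0\chi-\chi A_0B_0\chi=\chi A_0(\chi^2-1)B_0\chi\in\mathcal I,
\]
and $\cA$ is stable under products. The volume density and the fiber metrics are constant in the ends up to symbols of order $-a$, so $\cA$ is stable under adjoints.

Given an element of $\cS^0$, subtract from it the symbol of $\chi s_\infty(D)\chi$. By asymptotic summation, what remains is the symbol of an element of $\Psi^0_a$. So $\cA\to\cS^0$ is onto. If $[A]=0$, then $A_0=0$, because its symbol is the limit of the principal symbol of $A$. The part of $A$ in $\Psi^0_a$ then has zero symbol, so $A\in\cR$. \qed

\subsection{Proof of Lemma \ref{l:dom}}
Use a partition of unity by cutoffs, only finitely many of which meet any bounded set. Since $R$ is proper, it splits into $\dag$-self-adjoint terms whose kernels have bounded support, again with finitely many meeting any bounded set. It suffices to treat one term.

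Let $\iota f=(R_j^{-\alpha}\langle D\rangle^\tau T_{R_j}\varphi_jf)_j$, where $j$ runs over the patches meeting the support of this term. Then $\|\langle D\rangle^s\iota f\|\leq\|f\|_{s,\alpha}$. Moreover $q(f,Rf)=(\iota f|S\iota f)$ for a self-adjoint operator $S$ on $\bigoplus_jL^2(\rr^3)$ such that $S\langle D\rangle^{2m}$ is bounded for all $m$. Thus $S^2\leq C_m^2\langle D\rangle^{-4m}$. The square root is operator monotone, so $|S|\leq C_m\langle D\rangle^{-2m}$. We take $p(f)=(\iota f\,|\,|S|\iota f)$. \qed

\end{document}
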